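# Measures with predetermined regularity: the critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Lehrbäck proved that a uniformly perfect complete metric space with the finite doubling property carries fully supported measures of lower dimension greater than $\dim_L X-\varepsilon$. We replace finite doubling by separability, which is necessary, and we reach the exact exponent whenever the space is lower content regular. We characterize the complete spaces carrying a doubling measure with prescribed lower and upper exponents, including both critical cases. Finally, we answer a question of Käenmäki–Lehrbäck and of Fraser by constructing compact sets whose lower dimension is not attained by any measure.

## 1. Introduction

Throughout, $X$ is a metric space with at least two points, and balls are closed. Measures are Borel and finite on bounded sets. A radius $R$ is *admissible* if it is finite and $0<R\le\operatorname{diam}X$. Let $N(A,r)$ be the least number of balls of radius $r$ covering $A$.

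The lower dimension $\dim_LX$ is the supremum of the $t$ such that $N(B(x,R),r)\gtrsim(R/r)^t$ for all $x$ and all admissible $r\le R$. The Assouad dimension $\dim_AX$ is the infimum of the $s$ such that $N(B(x,R),r)\lesssim(R/r)^s$.

For a measure $\mu$ with support $X$, consider the following conditions, required for all $x\in X$ and all admissible $r\le R$:
$$\mu(B(x,r))\le C(r/R)^t\,\mu(B(x,R)),\tag{$\mathrm L_t$}$$
$$\mu(B(x,r))\ge C^{-1}(r/R)^s\,\mu(B(x,R)).\tag{$\mathrm U_s$}$$
The lower and upper regularity dimensions of $\mu$ are $\dim_L\mu=\sup\{t:(\mathrm L_t)\text{ holds}\}$ and $\dim_A\mu=\inf\{s:(\mathrm U_s)\text{ holds}\}$. The measure is doubling exactly when $\dim_A\mu<\infty$. For a nonzero measure without full support, the dimensions are computed in the space $\operatorname{spt}\mu$. They are $0$ for a point mass.

### Previous results

- Vol'berg and Konyagin [VK] and Luukkainen and Saksman [LS] proved that a complete doubling space carries a measure satisfying $(\mathrm U_s)$ for every $s>\dim_AX$. The value $\dim_AX$ need not be attained [VK].
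- Bylund and Gudayol [BG] obtained $(\mathrm L_t)$ and $(\mathrm U_s)$ simultaneously, for $t<\dim_LX$ and $s>\dim_AX$.
- Käenmäki and Lehrbäck [KL, Theorem 3.2] obtained $(\mathrm L_t)$ for $t<\dim_LX$ in complete spaces with the *finite doubling property*, meaning that bounded sets are totally bounded.
- Suomala [S] showed that in a complete doubling space every $t\in(0,\dim_LX)$ is a value of $\dim_L\mu$, and, if $\dim_AX>0$, every $s>\dim_AX$ is a value of $\dim_A\mu$. Hare, Mendivil and Zuberman [HMZ] had proved this for compact subsets of $\mathbb R$, where they also prescribe both values at once.
- On compact lower content regular subsets of $\mathbb R^n$, Dąbrowski and Villa [DV] constructed a doubling Frostman measure with almost monotone density. This is a Euclidean endpoint result for $(\mathrm L_t)$, with no prescribed upper exponent.

The paper [KL] ends by asking whether there is a uniformly perfect, finitely doubling, complete space on which every fully supported measure has $\dim_L\mu<\dim_LX$. The version for doubling measures is [F, Question 17.2.1]. To my knowledge both have remained open.

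### New results

Let $h_t(A)$ be the infimum of $\sum r_i^t$ over countable covers of $A$ by balls $B(x_i,r_i)$. We use two geometric conditions.

- $(\mathrm C_t)$, *lower content regularity*: there is $c>0$ such that $h_t(B(x,R))\ge cR^t$ for all $x$ and all admissible $R$. This always holds for $t=0$.
- $(\mathrm P_s)$: there is $C$ such that $\sum r_i^s\le CR^s$ whenever $x\in X$, $R>0$, and the balls $B(x_i,r_i)$ are pairwise disjoint, with $x_i\in B(x,R)$ and $r_i\le R$.

In a complete space these hold for all $t<\dim_LX$ and $s>\dim_AX$ (Lemma 4). They may also hold at the critical exponents.

Call a measure $\lambda$ *$(t,C)$-regular up to scale $R$* if
$$\lambda(B(y,r))\le Cr^t\quad(y\in X,\ r>0),\qquad \lambda(B(z,r))\ge C^{-1}r^t\quad(z\in\operatorname{spt}\lambda,\ 0<r\le R,\ r<\infty).$$

**Theorem 1.** *Let $X$ be complete and separable, and let $t>0$. The following are equivalent.*

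1. *$X$ satisfies $(\mathrm C_t)$.*
2. *For some $C$, every point of $X$ lies in the support of a measure that is $(t,C)$-regular up to scale $\operatorname{diam}X$.*

*If they hold, then $X$ carries a fully supported measure $\mu$ that satisfies $(\mathrm L_t)$ and has $\dim_L\mu=t$. In particular, such a measure exists for every $0<t<\dim_LX$.*

Separability is necessary for the existence of any fully supported measure that is finite on bounded sets.

Every connected space satisfies $(\mathrm C_1)$ with $c=1/4$, because the image of $B(x,R)$ under $d(x,\cdot)$ contains $[0,R/2)$. So every point of every nondegenerate continuum lies in an Ahlfors $1$-regular compact subset, and the continuum carries a fully supported measure satisfying $(\mathrm L_1)$.

**Theorem 2.** *Let $X$ be complete, and let $0\le t\le s<\infty$ with $s>0$. Then $X$ carries a fully supported measure satisfying both $(\mathrm L_t)$ and $(\mathrm U_s)$ if and only if $X$ satisfies $(\mathrm C_t)$ and $(\mathrm P_s)$. If $t>0$, the measure can be chosen with $\dim_L\mu=t$ and $\dim_A\mu=s$.*

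For metric spaces, this contains the existence theorems of [VK, LS, BG] and determines exactly when they hold at the critical exponents.

For example, a finite union of compact Ahlfors regular sets of positive dimensions satisfies $(\mathrm C_t)$ and $(\mathrm P_s)$, where $t$ and $s$ are the least and greatest of the dimensions. One measure therefore attains both. For two touching Cantor sets this was left open in the last section of the arXiv version of [BG].

**Theorem 3.** *For every integer $n\ge1$ and every $0<t\le n$ there is a compact set $X\subset\mathbb R^n$ with $\dim_LX=\dim_AX=t$ such that*
$$\dim_L\mu<t\quad\text{for every nonzero measure }\mu\text{ with }\operatorname{spt}\mu\subset X.$$
*If $t<n$, then in addition $N(B(x,R),r)\ge c(R/r)^t$ in $X$, for all $x\in X$ and all admissible $r\le R$.*

This answers both questions above. The measure need be neither doubling nor fully supported. The last assertion shows that Hausdorff content cannot be replaced by covering numbers in Theorems 1 and 2.

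Condition $(\mathrm C_t)$ is not necessary for the existence of a *non-doubling* measure satisfying $(\mathrm L_t)$. In fact, Section 6 shows that the inequality $\dim_L\mu\le\dim_LX$, stated in [KL, §2] without a doubling hypothesis, can fail.

## 2. Preliminaries

We use two published results.

**Cubes** ([KRS, Theorem 2.1], in the form given in [S, Theorem 2.1]). Let $Y$ be a nonempty metric space whose bounded sets are totally bounded. Let $0<\rho\le1/10$, $\ell_0>0$ and $\ell_k=\rho^k\ell_0$. There are countable Borel partitions $\mathcal D_k$ of $Y$, $k\in\mathbb Z$, such that $\mathcal D_{k+1}$ refines $\mathcal D_k$ and each $Q\in\mathcal D_k$ has a centre $x_Q\in Y$ with
$$B_Y(x_Q,\ell_k/3)\subset Q\subset B_Y(x_Q,2\ell_k).\tag{2.1}$$
A bounded set meets only finitely many cubes of each generation. We regard cubes of different generations as distinct.

**Frostman's lemma** (Howroyd [H]; see [M, Theorem 8.17] for the compact case). If $Z$ is a complete separable metric space with $\mathcal H^t(Z)>0$, then there is a nonzero finite Borel measure $\nu$ on $Z$ with $\nu(A)\le(\operatorname{diam}A)^t$ for all Borel sets $A$.

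The next lemma is standard. We include the proof because $X$ need not be doubling.

**Lemma 4.** *A complete space $X$ satisfies $(\mathrm C_t)$ for $0<t<\dim_LX$, and $(\mathrm P_s)$ for $s>\dim_AX$.*

*Proof.* Choose $\rho\le1/8$ so small that $N(B(x,R/2),4\rho R)\ge q:=\lceil\rho^{-t}\rceil$ for all $x$ and all admissible $R$. Then $B(x,R/2)$ contains $q$ points that are pairwise more than $4\rho R$ apart. The balls of radius $\rho R$ about them lie in $B(x,R)$ and are more than $2\rho R$ apart.

Iterating and using completeness, we obtain a probability measure on $B(x,R)$ that gives mass $q^{-k}\le\rho^{kt}$ to each ball of stage $k$. A ball of radius at most $\rho^kR$ meets at most one ball of stage $k$. Hence every ball of radius $r$ has mass at most $(r/(\rho R))^t$, and $h_t(B(x,R))\ge(\rho R)^t$.

Now fix $\dim_AX<s'<s$. In a family as in $(\mathrm P_s)$, the number of balls with $2^{-j-1}R<r_i\le2^{-j}R$ is at most $N(B(x,R),2^{-j-2}R)\lesssim2^{js'}$. Summing over $j\ge0$ gives $(\mathrm P_s)$. ∎

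## 3. Proof of Theorem 1

Statement 2 implies statement 1: if the balls $B(x_i,r_i)$ cover $B(x,R)$, the measure associated with $x$ gives $C^{-1}R^t\le C\sum r_i^t$.

Assume from now on that $(\mathrm C_t)$ holds with constant $c$. All constants in this section depend only on $t$ and $c$.

**Lemma 5.** *There is $A$ such that, for every $x$ and every admissible $R$, some measure $\nu$ with compact support in $B(x,R)$ has total mass $R^t$ and satisfies $\nu(B(y,r))\le Ar^t$ for all $y\in X$ and $r>0$.*

*Proof.* Put $Y=B(x,R)$. Call a measure $\nu$ on $Y$ *good* if $\nu(B(y,r))\le r^t$ for all $y\in X$ and $r>0$. Choose $\nu_1,\nu_2,\dots$ successively so that $\nu_1+\dots+\nu_j$ is good and $\nu_j(Y)$ is at least half the supremum of its possible values. Then $\nu=\sum\nu_j$ is good.

There is no nonzero $\nu'$ for which $\nu+\nu'$ is good. Otherwise $\nu_j(Y)\ge\nu'(Y)/2$ for all $j$, contradicting $\nu(Y)\le R^t$.

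Let $\mathcal B$ be the family of balls with $\nu(B(y,r))>r^t/2$. Their radii are bounded. By the $5r$-covering lemma there are countably many disjoint balls $B(y_i,r_i)\in\mathcal B$ such that the closed set
$$Z=\{y\in Y:d(y,y_i)\ge6r_i\text{ for all }i\}$$
meets no ball of $\mathcal B$. If $\mathcal H^t(Z)>0$, Frostman's lemma gives a nonzero $\nu'$ on $Z$ with $\nu'(B(y,r))\le r^t/2$ for all balls. Then $\nu+\nu'$ is good, which is impossible. So $h_t(Z)=0$, and
$$cR^t\le h_t(Y)\le\sum(6r_i)^t\le2\cdot6^t\,\nu(Y).$$
Since $Y$ is complete and separable, some compact set carries at least half of $\nu$. Restrict to it and normalize. ∎

The main step turns Frostman measures into regular ones. We follow a Frostman measure until its density becomes small, and then restart with a new one. Stopping at low density is familiar from the corona decompositions in [AV, DV]. Here the restarts are placed at the centres of cubes, which removes the need for bounded overlap.

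**Proposition 6.** *There is $C$ such that, for every $x$ and every admissible $R$, some nonzero measure with compact support in $B(x,R)$ is $(t,C)$-regular up to scale $R$.*

*Proof.* Put $\ell_k=10^{-k}R$ and $a_k=\frac12(\ell_k/100)^t$. Whenever we take a measure from Lemma 5, we fix cubes on its compact support, with these lengths $\ell_k$.

**The tree.** We construct a finitely branching rooted tree. A vertex $v$ of level $k$ carries a measure $\nu_v$ from Lemma 5 with support $K_v$, a set $Q_v\subset K_v$, and a mass $m(v)$ satisfying
$$a_k\le m(v)\le\nu_v(Q_v).\tag{3.1}$$
Some vertices are called *restarts*, and for them $Q_v=K_v$. For the others, $Q_v$ is a generation-$k$ cube of $K_v$. The root is a restart. It carries the measure for $B(x,\ell_0/100)$ and has mass $2a_0$.

Given $v$ of level $k$, list the generation-$(k+1)$ cubes $P_1,\dots,P_q$ of $K_v$ contained in $Q_v$. Put
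$$b_i=\max\{\nu_v(P_i),2a_{k+1}\}.$$
By (3.1), there is a least $j$ with $b_1+\dots+b_j\ge m(v)$. We have $ja_{k+1}\le m(v)$. For $j=1$ this follows from (3.1), and for $j\ge2$ from $m(v)>2(j-1)a_{k+1}$. Hence we can choose $m_i\in[a_{k+1},b_i]$, $1\le i\le j$, with sum $m(v)$.

For each $i\le j$ create a child $w$ of mass $m(w)=m_i$. We say that $w$ *arises from* $P_i$.

- If $m_i\le\nu_v(P_i)$, then $w$ inherits $\nu_v$ and its cubes, and $Q_w=P_i$.
- Otherwise $m_i\le2a_{k+1}$. Then $w$ is a restart, and $\nu_w$ is the measure for $B(x_{P_i},\ell_{k+1}/100)$, which has total mass $2a_{k+1}$.

In both cases (3.1) is preserved.

**The measure.** For $v$ of level $k$ we have $\operatorname{diam}Q_v\le4\ell_k$. The sets attached to its descendants lie within distance $\sum_{i>k}\ell_i/100=\ell_k/900$ of $Q_v$. By completeness, the sets along an infinite branch $\xi$ converge to a point $\pi(\xi)$, and
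$$\operatorname{dist}(\pi(\xi),Q_v)\le\ell_k/900\quad\text{if }v\in\xi\text{ has level }k.\tag{3.2}$$
Consequently, if the level-$j$ vertex of $\xi$ arises from $P$, then $\operatorname{dist}(\pi(\xi),P)\le\ell_j/90$. If that vertex is a restart, then $d(\pi(\xi),x_P)\le\ell_j/90$.

The masses $m(v)$ define a measure on the compact space of branches, and $\pi$ is continuous. Let $\lambda$ be the image measure. It has compact support in $B(x,R)$. By (3.1) and (3.2),
$$\lambda(B(\pi(\xi),5\ell_k))\ge a_k\quad\text{for all }\xi\text{ and }k\ge0.$$
This gives the required lower bound.

**Separation.** We claim that if $d(\pi(\xi),\pi(\xi'))\le\ell_k/4$, then $\xi$ and $\xi'$ have the same restarts of level at most $k$.

Suppose not. Let $w$ be a restart of least level $j\le k$ that lies on only one of them, say $\xi$. Then $j\ge1$, and the two branches have the same last restart $u$ before level $j$. Their level-$j$ vertices are distinct, so they arise from distinct generation-$j$ cubes $P,P'$ of $K_u$. By (2.1), $\operatorname{dist}(x_P,P')\ge\ell_j/3$. Therefore
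$$d(\pi(\xi),\pi(\xi'))\ge\ell_j/3-2\ell_j/90>\ell_k/4,$$
a contradiction.

**The upper bound.** If $r>R/8$, then $\lambda(X)=(R/100)^t\le r^t$. Otherwise choose $k\ge0$ with $\ell_{k+1}/8<r\le\ell_k/8$. Consider the level-$k$ vertices $v$ lying on branches that $\pi$ maps into $B(y,r)$.

By the claim, they all have the same last restart $u$. So they all carry $\nu_u$, and their sets $Q_v$ are pairwise disjoint. By (3.2), these sets lie in $B(y,5\ell_k)$. Thus
$$\lambda(B(y,r))\le\sum_vm(v)\le\nu_u(B(y,5\ell_k))\le A(400r)^t.\qquad∎$$

**Proof that 1 implies 2.** Fix $p\in X$ and $\varepsilon\in(0,1)$ with $\varepsilon^t<c$. Put $r_k=(\varepsilon/10)^k$, for those $k\in\mathbb Z$ for which this radius is admissible. By $(\mathrm C_t)$, there is $y_k$ with $\varepsilon r_k<d(p,y_k)\le r_k$. Apply Proposition 6 to $B(y_k,5r_{k+1})$. This gives a measure $\sigma_k$ with support
$$E_k\subset\{y:5r_{k+1}\le d(p,y)\le2r_k\}.$$
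The measure $\lambda_p=\sum_k\sigma_k$ has support $\{p\}\cup\bigcup_kE_k$.

For $j>k$ we have $\operatorname{dist}(E_j,E_k)\ge3r_{k+1}$. Hence a ball of radius $r$ meets at most one $E_k$ with $r_{k+1}\ge r$. The measures $\sigma_k$ with $r_{k+1}<r$ have total mass $\lesssim r^t$. So $\lambda_p(B(y,r))\lesssim r^t$.

For the lower bound, let $z\in\operatorname{spt}\lambda_p$ and let $r$ be admissible. If $z\in E_k$ and $r\le4r_k$, then $\sigma_k(B(z,r))\gtrsim r^t$. In the remaining cases $d(z,p)\le r/2$. Then $B(z,r)$ contains $E_j$, where $r_j$ is the largest term not exceeding $r/4$, and $\sigma_j(E_j)\gtrsim r^t$. This proves statement 2.

**The fully supported measure.** We claim that, for every $y\in X$ and all admissible $r\le R$,
$$\lambda_p(B(y,r))\le2^tC^2(r/R)^t\lambda_p(B(y,R)),\tag{3.3}$$
where $C\ge1$ is the regularity constant. This is trivial if $r\ge R/2$ or if $B(y,r)$ misses $\operatorname{spt}\lambda_p$. Otherwise $B(y,R)$ contains a ball of radius $R/2$ centred on the support, and (3.3) follows from regularity.

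Take a dense sequence $(p_j)_{j\ge1}$ and put $\mu=\sum_j2^{-j}\lambda_{p_j}$. It has full support, and $\mu(B(y,r))\le Cr^t$. Summing (3.3) gives $(\mathrm L_t)$. Since $\mu(B(p_1,r))\approx r^t$ for small $r$, we have $\dim_L\mu=t$. The last assertion of the theorem follows from Lemma 4. ∎

## 4. Proof of Theorem 2

### Necessity

Suppose $\mu$ satisfies $(\mathrm L_t)$ and $(\mathrm U_s)$. The latter extends to all $0<r\le R<\infty$.

For a family as in $(\mathrm P_s)$, the balls $B(x_i,r_i)$ are disjoint subsets of $B(x,2R)$, and
$$\mu(B(x_i,r_i))\gtrsim(r_i/R)^s\mu(B(x_i,3R))\ge(r_i/R)^s\mu(B(x,2R)).$$
Summing gives $(\mathrm P_s)$.

To prove $(\mathrm C_t)$, it suffices to consider covers of $B(x,R)$ by balls $B(x_i,r_i)$ that meet it and have $r_i\le R$. For such a cover,
$$\mu(B(x,R))\lesssim\sum_i(r_i/R)^t\mu(B(x,3R))\lesssim\mu(B(x,R))\sum_i(r_i/R)^t.$$

### Sufficiency

Following the scheme of Vol'berg and Konyagin, also used in [BG], we alternately split mass among children and transfer it between neighbours. We use unequal splitting weights and a transfer rule that obeys a maximum principle. Together these avoid any loss in the exponents.

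By $(\mathrm P_s)$, the space is doubling, so its closed balls are compact. Rescale so that $\operatorname{diam}X\in\{1,\infty\}$. Take cubes with $\ell(Q)=\rho^k$ for $Q\in\mathcal D_k$, using only $k\ge0$ if $X$ is bounded. Write $\widehat Q$ for the parent of $Q$. A cube counts as its own descendant.

**Step 1: splitting weights.** Let $H(Q)$ be the infimum of $\sum\ell(P)^t$ over covers of $Q$ by its descendants. Let $G(Q)$ be the supremum of $\sum\ell(P)^s$ over disjoint families of its descendants. Then
$$H(Q)\le\sum_{\widehat P=Q}H(P),\qquad G(Q)\ge\sum_{\widehat P=Q}G(P).\tag{4.1}$$
By (2.1), $(\mathrm C_t)$ and $(\mathrm P_s)$, there is $M\ge1$, *independent of $\rho$*, such that
$$M^{-1}\le\frac{H(Q)}{\ell(Q)^t}\le M,\qquad M^{-1}\le\frac{G(Q)}{\ell(Q)^s}\le M.\tag{4.2}$$
We want weights $p(Q)$ that sum to $1$ over the children of each cube and satisfy
$$\frac{G(Q)}{G(\widehat Q)}\le p(Q)\le\frac{H(Q)}{H(\widehat Q)}.\tag{4.3}$$

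If $t<s$, fix $\rho\le1/10$ with $\rho^{s-t}\le M^{-4}$. By (4.2), the left side of (4.3) is at most the right side. By (4.1), their sums over a family of siblings are at most $1$ and at least $1$, respectively. A suitable convex combination gives $p$.

If $t=s$, take $\rho=1/10$. The sums $\sum_{P\in\mathcal D_j,\,P\subset Q}H(P)$ are nondecreasing in $j$ and lie between $H(Q)$ and $G(Q)$. Their limit is additive over children. Replace both $H$ and $G$ by this limit, and put $p(Q)=H(Q)/H(\widehat Q)$. Then (4.2) and (4.3) hold.

In both cases $p_0\le p(Q)\le1$, where $p_0=M^{-2}\rho^s$.

**Step 2: transferring mass.** For $Q,P\in\mathcal D_k$ write $Q\sim P$, and call them *neighbours*, if $d(x_Q,x_P)\le20\rho^k$. Since $X$ is doubling, each cube has at most $D$ neighbours, for some constant $D$. Moreover,
$$Q\sim P\sim S\ \Longrightarrow\ \widehat Q\sim\widehat S,\tag{4.4}$$
because $4\rho^{k-1}+40\rho^k\le20\rho^{k-1}$. Put
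$$\delta=\frac{p_0}{2(D+1)},\qquad\Lambda=\frac2\delta.$$
Starting from equal masses in some generation $k_0$, we construct positive masses $m(Q)$ in all later generations such that
$$m(P)\le\Lambda m(Q)\quad\text{whenever }P\sim Q.\tag{4.5}$$

Suppose generation $k$ is done. Give $Q\in\mathcal D_{k+1}$ the provisional mass $f(Q)=p(Q)m(\widehat Q)$. By (4.4) and (4.5),
$$f(S)\le\Lambda p_0^{-1}f(Q)\quad\text{if }Q\sim P\sim S.\tag{4.6}$$
Now, simultaneously for all pairs $P\sim Q$ with $f(Q)<\delta f(P)$, let $P$ give mass $\delta f(P)$ to $Q$. Call the resulting masses $m$. They have three properties.

(a) Every cube $P$ keeps at least half of $f(P)$, since $D\delta\le1/2$.

(b) If $P$ receives mass, and $S$ is its neighbour with the largest value of $f$, then $f(P)<\delta f(S)$. Hence $m(P)\le(D+1)\delta f(S)=p_0f(S)/2$.

(c) If $P$ gives mass to $S'$, then $m(P)\ge f(P)/2\ge f(S')/(2\delta)\ge M^2f(S')$.

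To check (4.5), let $P\sim Q$. If $P$ receives mass, then (b), (4.6) and (a) give
$$m(P)\le\Lambda f(Q)/2\le\Lambda m(Q).$$
Suppose $P$ receives nothing, so that $m(P)\le f(P)$. Either $Q$ receives $\delta f(P)$, or $f(Q)\ge\delta f(P)$. In both cases $m(Q)\ge\delta f(P)/2\ge m(P)/\Lambda$.

**Step 3: the maximum principle.** Every $P\in\mathcal D_{k+1}$ has neighbours $S,S'$ such that
$$\frac{m(P)}{H(P)}\le\frac{f(S)}{H(S)}\le\frac{m(\widehat S)}{H(\widehat S)},\qquad
\frac{m(P)}{G(P)}\ge\frac{f(S')}{G(S')}\ge\frac{m(\widehat{S'})}{G(\widehat{S'})}.\tag{4.7}$$
In each chain the second inequality is (4.3). For the first inequality on the left, take $S=P$ if $P$ receives nothing; otherwise use (b), $p_0\le M^{-2}$ and (4.2). On the right, take $S'=P$ if $P$ gives nothing; otherwise use (c) and (4.2).

Define
$$\Phi(Q)=\max_{P\sim Q}\frac{m(P)}{H(P)},\qquad\Psi(Q)=\min_{P\sim Q}\frac{m(P)}{G(P)}.$$
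By (4.4) and (4.7), $\Phi(Q)\le\Phi(\widehat Q)$ and $\Psi(Q)\ge\Psi(\widehat Q)$. By (4.2) and (4.5), $\Phi(Q)\approx m(Q)\ell(Q)^{-t}$ and $\Psi(Q)\approx m(Q)\ell(Q)^{-s}$. So for every descendant $P$ of $Q$,
$$\frac1{\Lambda M^2}\Big(\frac{\ell(P)}{\ell(Q)}\Big)^s\le\frac{m(P)}{m(Q)}\le\Lambda M^2\Big(\frac{\ell(P)}{\ell(Q)}\Big)^t.\tag{4.8}$$

**Step 4: the limit.** For each $j\ge1$, run the construction from $k_0=0$ if $X$ is bounded, and from $k_0=-j$ otherwise. Normalize the resulting masses $m_j$ so that a fixed cube $Q_0\in\mathcal D_0$ has mass $1$. Let $\mu_j$ be the measure with an atom of mass $m_j(Q)$ at $x_Q$ for each $Q\in\mathcal D_j$.

Passing from generation $k$ to generation $k+1$ moves mass a distance of at most $2\rho^k+20\rho^{k+1}\le4\rho^k$. The total displacement after generation $k$ is therefore less than $5\rho^k$. Hence, for $x\in Q\in\mathcal D_k$ and $k_0\le k\le j$,
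$$m_j(Q)\le\mu_j(B(x,7\rho^k))\le\mu_j(B(x,13\rho^k))\le\sum_{P\sim Q}m_j(P)\le D\Lambda\, m_j(Q).\tag{4.9}$$

Any cube $Q$ and the cube $Q_0$ have ancestors that are neighbours. By (4.5) and (4.8), $m_j(Q)$ stays bounded away from $0$ and $\infty$ as $j\to\infty$. Pass to a subsequence along which $m_j(Q)\to m(Q)>0$ for every $Q$, and $\mu_j\to\mu$ vaguely.

The limiting masses satisfy (4.8), and (4.9) gives $m(Q)\le\mu(B(x,7\rho^k))\le D\Lambda\,m(Q)$. By (4.8), a cube and its parent have comparable masses. Thus
$$\mu(B(x,r))\approx m(Q)\quad\text{for }x\in Q\in\mathcal D_k,\quad7\rho^{k+1}<r\le7\rho^k.$$
So $\mu$ has full support, and (4.8) gives $(\mathrm L_t)$ and $(\mathrm U_s)$.

**Step 5: exact dimensions.** Suppose $t>0$. Choose a continuous function $\varphi:(0,\infty)\to(0,\infty)$ such that $\log\varphi$ is piecewise linear in $\log r$, with slopes $t$ and $s$. Let each slope occur on arbitrarily long intervals as $\log r\to-\infty$. Then
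$$(r/R)^s\le\varphi(r)/\varphi(R)\le(r/R)^t\qquad(r\le R).$$
Fix $o\in X$ and write $|y|=d(o,y)$. By $(\mathrm L_t)$, $\mu(\{o\})=0$. Define
$$d\mu'(y)=\frac{\varphi(|y|)}{\mu(B(o,|y|))}\,d\mu(y).$$
Choose $T>1$ with $\mu(B(o,r/T))\le\frac12\mu(B(o,r))$ for all admissible $r$. Since $\mu$ is doubling, the annulus $B(o,r)\setminus B(o,r/T)$ has $\mu'$-measure $\approx\varphi(r)$. Summing over annuli gives $\mu'(B(o,r))\approx\varphi(r)$.

For $x\in X$, $u=|x|/2$ and admissible $r$, it follows that
$$\mu'(B(x,r))\approx\begin{cases}\varphi(u)\,\mu(B(x,r))/\mu(B(x,u)),&r\le u,\\ \varphi(r),&r\ge u.\end{cases}$$
In the first case, the density is comparable to $\varphi(u)/\mu(B(x,u))$ throughout the ball. In the second, the ball lies in $B(o,3r)$; it contains $B(x,u)$ if $r\le4u$, and it contains $B(o,r/2)$ if $r\ge4u$.

The right side obeys both power bounds on each range, and the two formulas agree at $r=u$. So $\mu'$ satisfies $(\mathrm L_t)$ and $(\mathrm U_s)$. The balls centred at $o$ show that $\dim_L\mu'=t$ and $\dim_A\mu'=s$. ∎

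## 5. Proof of Theorem 3

We construct a Cantor set in rounds. Most rounds lose a little dimension, and the loss is reduced only by passing through a very small central cube. A measure of positive lower dimension cannot send enough mass through these cubes.

### The set

Let $b=3^n$, and use the alphabet $\{-1,0,1\}^n$, whose zero vector is written $0$. Put
$$\eta_k=\frac{1+k\log b}{k^2-k},$$
so that $\eta_k\to0$. If $t<n$, fix $k_0\ge2$ such that $(e^{\eta_k}/b)^{1/t}<1/3$ for all $k\ge k_0$. If $t=n$, put $k_0=2$.

Divide each infinite word into consecutive *rounds*, as follows.

- The first round has type $k_0$.
- A round of type $k$ has $k^2$ letters. It *succeeds* if its first $k$ letters are $0$, and *fails* otherwise.
- The next round has type $k+1$ after a success, and type $k$ after a failure.

The *type* of a finite word is the type of the round containing the next letter. A *node* is a finite word consisting of complete rounds. The empty word is a node.

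For a finite word $w$ of type $k$, put $a(w)=-k^{-2}$, with one exception. If $t<n$ and the next letter is among the last $k^2-k$ letters of a successful round, put $a(w)=\eta_k$.

Let $I_\varnothing=[0,1]^n$. Given a cube $I_w$ with centre $z_w$ and side $\ell_w$, and a letter $i$, let $I_{wi}$ be the closed axis-parallel cube with
$$z_{wi}=z_w+\tfrac13\ell_w\,i,\qquad\ell_{wi}=(e^{a(w)}/b)^{1/t}\ell_w.$$
All contraction ratios lie in $[(eb)^{-1/t},1/3)$. Hence the children are disjoint subcubes of $I_w$. Define
$$X=\bigcap_{j\ge0}\bigcup_{|w|=j}I_w.$$

### Its dimensions

If $v$ extends $w$, let $S(w,v)$ be the sum of $a(u)$ over the prefixes $u$ of $v$ with $|w|\le|u|<|v|$. Then
$$\ell_v^t=\ell_w^t\,b^{-(|v|-|w|)}e^{S(w,v)}.\tag{5.1}$$
A *section* of $w$ is a finite set $\Pi$ of extensions of $w$ that contains exactly one prefix of each infinite extension of $w$. For a section, $\sum_{v\in\Pi}b^{-(|v|-|w|)}=1$. Therefore
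$$\min_{v\in\Pi}e^{S(w,v)}\le\ell_w^{-t}\sum_{v\in\Pi}\ell_v^t\le\max_{v\in\Pi}e^{S(w,v)}.\tag{5.2}$$

Let $\Pi(w,r)$ be the section consisting of the minimal extensions $v$ of $w$ with $\ell_v\le r$, allowing $v=w$. Put $F(w,r)=\sum_{v\in\Pi(w,r)}\ell_v^t$. For $r\le\ell_w$, the corresponding cubes are disjoint and have side $\approx r$. Hence
$$N(X\cap I_w,r)\approx r^{-t}F(w,r),\qquad|v|-|w|\le1+\log(\ell_w/r)\quad(v\in\Pi(w,r)).\tag{5.3}$$
Every ball of $X$ with admissible radius $R$ contains a set $X\cap I_w$ with $\ell_w\approx R$, and is covered by boundedly many such sets. So it suffices to estimate $F(w,r)$ for $r\le\ell_w$.

**Upper bound.** Along any word, each type succeeds at most once, and $\eta_k\to0$. So for each $\varepsilon>0$,
$$S(w,v)\le C_\varepsilon+\varepsilon(|v|-|w|).$$
By (5.2) and (5.3), $F(w,r)\le C'_\varepsilon\,\ell_w^t(\ell_w/r)^\varepsilon$. Thus $\dim_AX\le t$.

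**Lower bound for $t=n$.** Fix an integer $K\ge2$. For any $w$, the word $w'=w0^{K^3}$ has type at least $K$. So $a\ge-K^{-2}$ on all extensions of $w'$, and $\ell_{w'}\ge c_K\ell_w$. For $r<\ell_{w'}$, (5.2) and (5.3) give
$$F(w,r)\ge F(w',r)\ge c'_K\,\ell_w^t(r/\ell_w)^{1/K^2}.$$
For $\ell_{w'}\le r\le\ell_w$, a bound of the same form follows from $F(w,r)\gtrsim r^t$. Letting $K\to\infty$ gives $\dim_LX\ge t$.

**Lower bound for $t<n$.** Fix $r>0$. We first show that
$$F(w,r)\ge e^{-1}\ell_w^t\quad\text{for every node }w.\tag{5.4}$$
This is trivial when $3^{-|w|}\le r$, so we use downward induction on $|w|$.

Let $w$ have type $k$. There are $b^{k^2-k}$ extensions $w'$ of $w$ by one successful round. They have a common side $r_*$, and $S(w,w')=-1/k+1+k\log b\ge k\log b$. By (5.1),
$$\sum_{w'}\ell_{w'}^t\ge\ell_w^t.$$
Extensions by one failed round have $S=-1$, so their sides are smaller than $r_*$.

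If $r\ge r_*$, no word $v\in\Pi(w,r)$ goes beyond this round. Then $S(w,v)\ge-1$, and (5.2) gives (5.4). If $r<r_*$, the induction hypothesis gives
$$F(w,r)\ge\sum_{w'}F(w',r)\ge e^{-1}\ell_w^t.$$
This proves (5.4).

For an arbitrary word $w$, let $\Pi$ be the section of minimal extensions that are nodes or have side at most $r$. On $\Pi$ we have $S(w,v)\ge-1$. So
$$F(w,r)=\sum_{v\in\Pi}F(v,r)\ge e^{-1}\sum_{v\in\Pi}\ell_v^t\ge e^{-2}\ell_w^t.$$
This proves $N(B(x,R),r)\ge c(R/r)^t$. In both cases, $\dim_LX=\dim_AX=t$.

### No measure attains the dimension

Let $\mu$ be a nonzero measure with support in $X$. We may assume that $\dim_L\mu>0$. We claim that there is a type $k$ such that some node of type $k$ has a cube of positive measure, and
$$\mu(I_{w0^k})\le\tfrac12\mu(I_w)\quad\text{for every node }w\text{ of type }k.\tag{5.5}$$

Suppose first that the types of the nodes with $\mu(I_w)>0$ are bounded. Take the largest such type $k$. The set $X\cap I_{w0^k}$ is covered by cubes of nodes of type $k+1$, so the left side of (5.5) vanishes.

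Otherwise it suffices to prove (5.5) for all large $k$. Fix $0<\alpha<\dim_L\mu$. The cube $I_{w0^k}$ is concentric with $I_w$ and has side at most $3^{-k}\ell_w$. If it misses $\operatorname{spt}\mu$, there is nothing to prove. If it contains $x\in\operatorname{spt}\mu$, then, with Euclidean balls,
$$I_{w0^k}\subset B(x,\sqrt n\,3^{-k}\ell_w),\qquad B(x,\ell_w/4)\subset I_w.$$
Since $|w|\ge k-k_0$, for large $k$ we have $\sqrt n\,3^{-k}\ell_w\le\ell_w/4\le\operatorname{diam}\operatorname{spt}\mu$. Condition $(\mathrm L_\alpha)$ then gives
$$\mu(I_{w0^k})\le C(4\sqrt n\,3^{-k})^\alpha\mu(I_w),$$
which implies (5.5) for large $k$. This proves the claim.

Fix such a type $k$, and a node $w$ of that type with $\mu(I_w)>0$. By (5.5), the extensions of $w$ by $j$ consecutive failed rounds carry total mass at least $2^{-j}\mu(I_w)$. There are at most $b^{jk^2}$ of them. By (5.1), their cubes have a common side $r_j$, where
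$$r_j^t=\ell_w^t\,(e\,b^{k^2})^{-j}.$$
One of these cubes therefore has mass at least
$$\mu(I_w)\,(2b^{k^2})^{-j}=c\,r_j^\beta,\qquad\text{where}\quad\beta=t\,\frac{\log2+k^2\log b}{1+k^2\log b}<t,$$
and $c>0$ does not depend on $j$. On the other hand, $(\mathrm L_\gamma)$ implies $\mu(B(x,r))\lesssim r^\gamma$ for $x\in\operatorname{spt}\mu$ and small $r$. Letting $j\to\infty$ forces $\gamma\le\beta$. Hence $\dim_L\mu\le\beta<t$. ∎

## 6. A measure whose lower dimension exceeds that of its support

Equip the cusp $X=\{(x,y):x\ge0,\ 0\le y\le x^2\}$ with the maximum metric. It is connected, and $N(B(0,R),R^2)\lesssim1/R$ for $R\le1$. So $\dim_LX=1$.

The fully supported measure $d\mu=e^{-1/x}\,dx\,dy$ on $X$ nevertheless satisfies $(\mathrm L_2)$. To see this, let $z=(x,y)\in X$ and $R\ge4r$, and put $u=x+r$ and $v=x+R/2$. Then
$$\mu(B(z,r))\le4r^2e^{-1/u}.$$
The ball $B(z,R)$ contains a rectangle over $[v,x+R]$ of height $\min\{R,v^2\}$. Since $1/u-1/v\ge R/(4v^2)$,
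$$\mu(B(z,R))\ge\frac R2\min\{R,v^2\}\max\Big\{1,\frac R{4v^2}\Big\}e^{-1/u}\ge\frac{R^2}8e^{-1/u}.$$
Thus $(\mathrm L_2)$ holds with $C=32$, the case $R<4r$ being trivial.

So the doubling hypothesis cannot be dropped from the necessity part of Theorem 2. We do not characterize the spaces that carry a possibly non-doubling measure satisfying $(\mathrm L_t)$.
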